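\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Id}{\mathrm{Id}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{te}{Theorem}[section]
\newtheorem*{teA}{Theorem A}
\newtheorem*{teB}{Theorem B}
\newtheorem*{teC}{Theorem C}
\newtheorem{pr}[te]{Proposition}
\newtheorem{co}[te]{Corollary}
\newtheorem{lm}[te]{Lemma}
\theoremstyle{remark}
\newtheorem{re}[te]{Remark}
\theoremstyle{definition}
\newtheorem{de}[te]{Definition}
\newtheorem{ex}[te]{Example}

\begin{document}

\title{Smooth loops on $S^3$ and the quaternionic Hopf fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which homotopy classes of multiplications on $S^3$ contain a smooth loop. Of the twelve classes, only those of the quaternion product and of its opposite do. We deduce that the multiplication of every compact connected smooth loop of dimension 3 is homotopic to that of a Lie group. For $S^7$ we obtain the corresponding statement under an additional hypothesis. The proofs use an Euler sequence on a closed manifold associated with the loop.
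\end{abstract}

\maketitle

\section{Introduction}

The spheres $S^1$, $S^3$ and $S^7$ are the only ones of positive dimension that carry a continuous multiplication with a neutral element (see \cite{Ada}). On the last two such a multiplication is not unique, even up to homotopy. There are 12 homotopy classes on $S^3$ and 120 on $S^7$ (see \cite{Jam}), and there are 768 on $\SO(3)$ (see \cite{Nay}). Four of the twelve classes on $S^3$ are not homotopy associative.

The products of quaternions and of octonions have a further property: one can divide, on either side. A multiplication with a neutral element and with this property is called a \emph{loop}. Topological loops have been studied since the 1950s (see \cite{Hof} and the survey \cite{HoS}), and the restrictions on their topology come largely from the theory of H-spaces. This leaves the problem of deciding which homotopy classes of multiplications on a given manifold contain a loop. To our knowledge the problem was open for $S^3$, the first manifold on which there is more than one class, and also for smooth loops.

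Our first result solves it in the smooth case.

\begin{teA}
Let $\mu$ be a smooth loop on $S^3\subset\HH$ with neutral element $1$. Then the family of its left translations $S^3\to\Diff(S^3)$ is homotopic to the family of left, or to the family of right, quaternion multiplications. In particular, $\mu$ is homotopic to $(x,y)\mapsto xy$ or to $(x,y)\mapsto yx$.
\end{teA}

Division on both sides is needed: all twelve classes contain smooth multiplications whose left translations are isometries (Example~\ref{ex:milnor}).

Theorem A belongs to a series of results which say that certain sphere bundles are necessarily Hopf bundles. This is known for the bundles that come from:
\begin{itemize}
\item real division algebras, by Buchanan \cite{Buc};
\item smooth fibrations of $S^{2m-1}$ by great $(m-1)$-spheres, by Gluck, Warner and Yang \cite{GWY};
\item smooth projective planes, by Kramer \cite{Kra}.
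\end{itemize}
In each of these settings the multiplication comes with a linear structure or with an incidence geometry. Theorem A shows that in the quaternionic dimension the multiplication alone is enough.

The next two statements concern the other compact 3-manifolds and the octonionic dimension.

\begin{teB}
Let $M$ be a compact connected smooth loop of dimension 3. Then there is a diffeomorphism of $M$ onto one of the Lie groups $S^3$, $\SO(3)$, $T^3$ under which the multiplication of $M$ is homotopic to that of the group. In particular, $M$ is homotopy associative.
\end{teB}

\begin{teC}
Let $\mu$ be a smooth loop on $S^7\subset\OO$ with neutral element $1$, and assume that $\mu$ is of linear type (Definition~\ref{de:linear}). Then $\mu$ is homotopic to the octonion product or to its opposite.
\end{teC}

On $S^3$ every smooth loop is of linear type, by Hatcher's theorem \cite{Hat}. We have not been able to remove this hypothesis on $S^7$, and we do not treat loops that are only continuous (see Remark~\ref{re:open}).

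In the proofs we attach to the loop a closed manifold $P$, which is a smooth model for the projective plane of an H-space. We then compute its top Pontryagin class in two ways. The last step compares the identity $p_{m/2}=e^2$ for vector bundles of rank $m$ with the signature theorem, and this idea is taken from \cite{Kra}. There it is applied on the flag manifold of a projective plane. A loop gives only three lines in $P$ and no flag manifold. We use instead an analogue of the Euler sequence of $\HH P^2$, which can be built from these three lines (Theorem~\ref{te:euler}).

\section{Preliminaries}

Throughout, $m$ is $4$ or $8$, and $S$ is the unit sphere of $\RR^m=\HH$ or $\OO$. The letters $(i,j,k)$ denote a cyclic permutation of $(1,2,3)$.

\begin{de}
A \emph{smooth loop} is a manifold $M$ with a smooth map $\mu:M\times M\to M$ that has a two-sided neutral element and whose translations $L_x=\mu(x,\cdot)$ and $R_y=\mu(\cdot,y)$ are all diffeomorphisms.
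\end{de}

Let $\mu$ be a smooth loop on $S$, and consider its graph
\[
Q=\{(x_1,x_2,x_3)\in S\times S\times S\mid \mu(x_1,x_2)=x_3\}.
\]
Each of the three projections $(x_i,x_j):Q\to S\times S$ is a diffeomorphism. We therefore have three smooth families of diffeomorphisms
\[
g_i:S\to\Diff(S),\qquad g_i(x_i)(x_j)=x_k\quad\text{for }(x_1,x_2,x_3)\in Q.
\]
Explicitly, $g_1(x)=L_x$, $g_2(y)=R_y^{-1}$ and $g_3(z)(x)=L_x^{-1}(z)$.

\begin{de}\label{de:linear}
The loop is \emph{of linear type} if each $g_i$ is homotopic to a smooth map $\gamma_i:S\to\Or(m)$.
\end{de}

We will use the following known results.

\begin{te}[\cite{Hat}, and \cite{BaK} for $\RR P^3$]\label{te:smale}
For the round $S^3$ and the round $\RR P^3$, the inclusion of the isometry group into the diffeomorphism group is a homotopy equivalence.
\end{te}

\begin{pr}[\cite{Mil}, \cite{Shi}]\label{pr:bundles}
Every map $S\to\SO(m)$ is homotopic to $x\mapsto(y\mapsto x^ryx^s)$ for exactly one pair $(r,s)\in\ZZ^2$. The vector bundle over $S^m$ with this clutching map has Pontryagin number $p_1=\pm2(r-s)$ if $m=4$, and $p_2=\pm6(r-s)$ if $m=8$.
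\end{pr}

We also recall two facts from \cite{MiS}. For a metric connection on an oriented vector bundle of rank $m$, the Pontryagin form $p_{m/2}$ is the square of the Euler form. Moreover, the signature theorem for a closed oriented $(m-1)$-connected manifold $P^{2m}$ reads
\begin{equation}\label{eq:sign}
45\,\mathrm{sign}(P)=(7p_2-p_1^2)[P]\quad(m=4),\qquad
14175\,\mathrm{sign}(P)=(381p_4-19p_2^2)[P]\quad(m=8).
\end{equation}

\section{The projective plane of a loop}

In this section and the next, $\mu$ is a smooth loop of linear type on $S$.

Let $\Delta=\{t\in\RR^3\mid t_1,t_2,t_3\geq0,\ t_1+t_2+t_3=1\}$, and let $P$ be the image of the map
\[
Q\times\Delta\longrightarrow\Delta\times\RR^{3m},\qquad
(x,t)\longmapsto(t,\ t_2t_3x_1,\ t_3t_1x_2,\ t_1t_2x_3).
\]
Over the open triangle we have the smooth manifold $O=Q\times\mathring\Delta$. Over the open edge $t_i=0$ only $x_i$ is remembered, and over the vertex $t_i=1$ there is a single point $v_i$. We put
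\[
\ell_i=\{t_i=0\},\qquad B_i=\{t_j>0,\ t_k>0\},\qquad A_k=\{2t_i<t_k,\ 2t_j<t_k\}.
\]
The \emph{line} $\ell_i$ contains $v_j$ and $v_k$. The open sets $A_1,A_2,A_3$ have disjoint closures, and $v_k\in A_k$. The open sets $B_1,B_2,B_3$ cover
\[
P'=P\setminus\{v_1,v_2,v_3\},
\]
and any two of them intersect in $O$.

Since $g_i$ is homotopic to $\gamma_i$, there is a smooth family $G_i(x,\tau)\in\Diff(S)$, for $x\in S$ and $\tau>0$, with
\[
G_i(x,\tau)=\Id\ \text{ for }\tau\leq\tfrac12,\qquad
G_i(x,\tau)=\gamma_i(x)^{-1}g_i(x)\ \text{ for }\tau\geq2.
\]
Write $y_i=G_i(x_i,t_j/t_k)(x_j)$, and define
\begin{align*}
\alpha_k&=\Bigl(\frac{t_j}{t_k}\,x_i,\ \frac{t_i}{t_k}\,x_j\Bigr):P\setminus\ell_k\longrightarrow\RR^m\times\RR^m,\\
\beta_i&=\Bigl(\frac{t_j}{t_k}\,x_i,\ \frac{t_i}{t_k}\,y_i\Bigr):B_i\longrightarrow(\RR^m\setminus0)\times\RR^m.
\end{align*}
For fixed $t$, both $(x_i,x_j)$ and $(x_i,y_i)$ are diffeomorphisms $Q\to S\times S$. Hence $\alpha_k$ and $\beta_i$ are proper continuous bijections, thus homeomorphisms, and they map $O$ diffeomorphically onto $(\RR^m\setminus0)^2$.

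\begin{pr}\label{pr:plane}
The charts $\alpha_k|_{A_k}$ and $\beta_i$ make $P$ a closed smooth manifold of dimension $2m$. Moreover:
\begin{enumerate}
\item The line $\ell_i$ is a smoothly embedded standard sphere $S^m$, and its normal bundle has clutching map $\gamma_i$.
\item $P$ is simply connected, $H^*(P;\ZZ)=\ZZ[u]/(u^3)$ with $\deg u=m$, and each $\ell_i$ generates $H_m(P;\ZZ)$.
\end{enumerate}
\end{pr}

\begin{proof}
The only overlaps of different charts that are not contained in $O$ are $A_k\cap B_i$ and $A_j\cap B_i$. On the first one $y_i=x_j$, so that $\alpha_k=\beta_i$. On the second one $y_i=\gamma_i(x_i)^{-1}x_k$. Writing $\beta_i=(a,b)$, we get there
\[
\alpha_j=\Bigl(\frac{t_i}{t_j}\,x_k,\ \frac{t_k}{t_j}\,x_i\Bigr)
=\Bigl(\frac1{|a|}\,\gamma_i\Bigl(\frac a{|a|}\Bigr)b,\ \frac a{|a|^2}\Bigr).
\]
This is a diffeomorphism onto its image, and it is linear in $b$. Since $\ell_i\cap B_i=\{b=0\}$, this proves the first assertion and (1).

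Scaling $t_i$ down to $0$ gives a deformation retraction of $P\setminus v_i$ onto $\ell_i$, so $P$ is simply connected. As $P\setminus\ell_i$ is homeomorphic to $\RR^{2m}$, the homology of $P$ is $\ZZ$ in degrees $0,m,2m$ and zero otherwise, and $\ell_i$ is a generator in degree $m$. Poincar\'e duality gives the ring structure.
\end{proof}

We orient $P$ by $u^2[P]=1$, so that $\mathrm{sign}(P)=1$.

\section{An Euler sequence}

Let $a_i=(t_j/t_k)x_i$ be the first component of $\beta_i$. Over $B_i$ we have the rank $m$ vector bundles
\[
V_i=\ker da_i\subset TP,\qquad W_i=TP/V_i.
\]
Let $D_i$ be the vector field on $\mathring\Delta$ that generates the scaling of $t_i$, where $t$ is read as a system of homogeneous coordinates. Any two of $D_1,D_2,D_3$ are independent, and their sum is zero. Over $O$,
\[
V_i=\ker(dx_i:TQ\to TS)\oplus\RR D_i.
\]
Because each $(x_i,x_j)$ is a diffeomorphism, \emph{any two of $V_1,V_2,V_3$ are complementary in $TO$}. It follows that the bundle
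\[
E=\{(f_1,f_2,f_3)\in V_1\oplus V_2\oplus V_3\mid f_1+f_2+f_3=0\}
\]
over $O$ comes with isomorphisms
\begin{equation}\label{eq:glue}
E\to V_i,\quad f\mapsto f_i,\qquad\text{and}\qquad E\to W_i,\quad f\mapsto[f_j]=-[f_k].
\end{equation}

We use them to define four vector bundles of rank $m$ over $P'$:
\begin{itemize}
\item $\xi_0$ is equal to $W_i$ over $B_i$, for $i=1,2,3$, the three pieces being identified with $E$ over $O$;
\item $\xi_i$ is equal to $V_i$ over $B_i$ and to $\xi_0$ over $B_j\cup B_k=P'\setminus\ell_i$, the two pieces being identified with $E$ over $O$.
\end{itemize}
In particular, $\xi_k=\xi_0$ over $A_k\setminus v_k$.

\begin{lm}\label{lm:bundles}
The bundle $\xi_0$ has a nowhere zero section. Each $\xi_i$ extends over $P\setminus v_i$, in such a way that:
\begin{enumerate}
\item over $A_k$, the bundles $\xi_i$ and $\xi_j$ are complementary subbundles of $TP$;
\item the restriction of $\xi_i$ to $\ell_i$ is the normal bundle of $\ell_i$.
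\end{enumerate}
\end{lm}

\begin{proof}
The section $(D_1,D_2,D_3)$ of $E$ corresponds to $[D_j]$ in $W_i$. The bundle $W_i$ is trivialized by $da_i$, and $da_i(D_j)=a_i$. So this section extends over $B_i$ without zeros.

On $A_k$ write $\alpha_k=(a,b)$, and let $TP=H_a\oplus H_b$ be the splitting into the $a$-directions and the $b$-directions. We have $a_i=a$ on $A_k\cap B_i=\{a\neq0\}$, and $a_j=b/|b|^2$ on $A_k\cap B_j=\{b\neq0\}$. Hence $V_i=H_b$ and $V_j=H_a$ on these sets.

By \eqref{eq:glue}, the identity on $\{a\ne0\}$ and the map $v\mapsto-[v]\in W_j$ on $\{b\neq0\}$ together define an isomorphism $H_b\to\xi_i$ over $A_k\setminus v_k$. In the same way, the identity on $\{b\neq0\}$ and $v\mapsto[v]\in W_i$ on $\{a\neq0\}$ define an isomorphism $H_a\to\xi_j$. This extends $\xi_i$ and $\xi_j$ over $v_k$, and gives (1). With these extensions, $\xi_i|_{\ell_i}$ is a complement of $T\ell_i$ in $TP$, which gives (2).
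\end{proof}

\begin{te}\label{te:euler}
There is an isomorphism over $P'$
\[
\Theta:\xi_1\oplus\xi_2\oplus\xi_3\longrightarrow TP\oplus\xi_0
\]
which, near each $v_k$, is the direct sum of the identifications $\xi_i\oplus\xi_j=TP$ and $\xi_k=\xi_0$.
\end{te}

\begin{proof}
Put $\Xi=\xi_1\oplus\xi_2\oplus\xi_3$. We first construct a surjection $\sigma:\Xi\to TP$ whose kernel is isomorphic to $\xi_0$.

Over $O$ we have $\Xi=V_1\oplus V_2\oplus V_3$, and we let $\sigma_0(f_1,f_2,f_3)=f_1+f_2+f_3$. Over $B_i$ we have $\xi_i\oplus\xi_j\oplus\xi_k=V_i\oplus W_i\oplus W_i$. Choose a splitting $s_i:W_i\to TP$ whose image is $\xi_j$ near $v_k$ and $\xi_k$ near $v_j$, as Lemma~\ref{lm:bundles}(1) allows, and let
\[
\sigma_i(v,w,w')=v+s_i(w-w').
\]
By \eqref{eq:glue}, over $O$ this reads $\sigma_i(f_1,f_2,f_3)=f_i+s_i([f_j+f_k])$. Therefore $\sigma_0$ and $\sigma_i$ share the following property, which is preserved by convex combinations:
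\begin{equation}\label{eq:prop}
(v,0,0)\longmapsto v,\qquad\text{and}\qquad(v,w,w')\longmapsto w-w'\ \text{ modulo }V_i.
\end{equation}

The three sets $C_i=\{2t_i\leq\min(t_j,t_k)\}\cap P'$ are closed in $P'$ and pairwise disjoint. Each $C_i$ is a neighborhood of $\ell_i\cap P'$ contained in $B_i$. Choose $\chi_i:P'\to[0,1]$ with support in $C_i$ and equal to $1$ near $\ell_i\cap P'$, and set
\[
\sigma=\chi_1\sigma_1+\chi_2\sigma_2+\chi_3\sigma_3+(1-\chi_1-\chi_2-\chi_3)\sigma_0.
\]
The open sets $B_i'=B_i\setminus(C_j\cup C_k)$ cover $P'$, and over $B_i'$ the map $\sigma$ satisfies \eqref{eq:prop}. So $\sigma$ is surjective there, and $(v,w,w')\mapsto w=w'$ is an isomorphism from $\ker\sigma$ to $W_i=\xi_0$. Over $B_i'\cap B_j'$ we have $\sigma=\sigma_0$ and $\ker\sigma=E$, and both isomorphisms are the identity of $E$. We thus obtain an exact sequence over $P'$:
\[
0\longrightarrow\xi_0\longrightarrow\xi_1\oplus\xi_2\oplus\xi_3\stackrel{\sigma}{\longrightarrow}TP\longrightarrow0.
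\]

We now look near $v_k$, where $\chi_k=0$. By the choice of $s_i$ and $s_j$, and by the signs in the proof of Lemma~\ref{lm:bundles}, each of $\sigma_0,\sigma_i,\sigma_j$ restricts to the identity on $\xi_i\oplus\xi_j=TP$. The same is then true of $\sigma$. Also, the isomorphism $\ker\sigma\to\xi_0$ is here the projection onto the summand $\xi_k=\xi_0$.

With a partition of unity, choose a left inverse $\rho:\Xi\to\xi_0$ of the inclusion which is this projection near each $v_k$. Then $(\sigma,\rho)$ is an isomorphism. Near $v_k$ it is the automorphism $(v,w)\mapsto(v+\sigma(w),w)$ of $TP\oplus\xi_0$. Multiplying the term $\sigma(w)$ by a cut-off function that vanishes near $v_k$, we obtain $\Theta$.
\end{proof}

The bundle $\xi_0$ is not defined at the three vertices. In the next proof this produces three local terms, which cancel.

\begin{co}\label{co:pont}
If $p_{m/4}(P)=cu$, then $p_{m/2}(P)[P]=c^2+3$.
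\end{co}

\begin{proof}
We work in real cohomology, and note that $H^m(P)\cong H^m(P')$. Let $U_k$ be a small ball around $v_k$. Since $\pi_6(\Or)=\pi_{14}(\Or)=0$, we can choose a trivialization of $\xi_0\oplus\RR^N$ over $U_k\setminus v_k\simeq S^{2m-1}$, for $N$ large. These trivializations extend $\xi_0\oplus\RR^N$ to a bundle $\hat\xi_0$ over $P$. The one at $v_k$ also extends $\xi_k\oplus\RR^N$ to a bundle $\hat\xi_k$ over $P$.

Since $\SO(3N)$ is connected, there is a map $P\to\SO(3N)$ which near $v_k$ is a constant carrying the $k$-th copy of $\RR^N$ identically onto the first one. Its direct sum with $\Theta$ extends over the vertices, and gives
\begin{equation}\label{eq:stable}
\hat\xi_1\oplus\hat\xi_2\oplus\hat\xi_3\cong TP\oplus\hat\xi_0\oplus\RR^{2N}.
\end{equation}
The sphere $\ell_k$ is stably parallelizable and generates $H_m(P;\ZZ)$. So Lemma~\ref{lm:bundles}(2) gives $p_{m/4}(\hat\xi_k)=cu$, and then \eqref{eq:stable} gives $p_{m/4}(\hat\xi_0)=2cu$.

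All our bundles are orientable, because $P'$ is simply connected. Orient them so that $\xi_k$ and $\xi_0$ agree near $v_k$. By Lemma~\ref{lm:bundles}, and because $\ell_k$ has self-intersection $1$, the Euler classes are $e(\xi_0)=0$ and $e(\xi_k)=\pm u$.

We now make the following choices, using over $U_k$ the same ones for $\xi_0$ and for $\xi_k$.
\begin{itemize}
\item Choose metric connections on $\xi_0$ over $P'$ and on $\xi_k$ over $P\setminus v_k$.
\item Add the trivial connection on $\RR^N$, and change the result in compact subsets of the balls around the missing points to get metric connections on $\hat\xi_0$ and $\hat\xi_k$.
\item The Euler form is exact on $U_k\setminus v_k$. Cut off a primitive near $v_k$, to get closed forms $e_0$ and $e_k$ on all of $P$.
\end{itemize}
The forms $e_0$ and $e_k$ represent $0$ and $\pm u$. The form $p_{m/2}(\hat\xi_k)-e_k^2$ has compact support in $U_k$. Call its integral $\varepsilon_k$. The form $p_{m/2}(\hat\xi_0)-e_0^2$ has support in $U_1\cup U_2\cup U_3$, and on $U_k$ it is equal to the previous one. Hence
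\[
p_{m/2}(\hat\xi_k)[P]=1+\varepsilon_k,\qquad p_{m/2}(\hat\xi_0)[P]=\varepsilon_1+\varepsilon_2+\varepsilon_3.
\]
The Whitney formula applied to \eqref{eq:stable} now gives, in degree $2m$,
\[
3c^2+3+\varepsilon_1+\varepsilon_2+\varepsilon_3=p_{m/2}(P)[P]+2c^2+\varepsilon_1+\varepsilon_2+\varepsilon_3.\qedhere
\]
\end{proof}

\section{Loops on spheres and on 3-manifolds}

\begin{proof}[\bfseries Proof of Theorems A and C]
The loop is of linear type, by Theorem~\ref{te:smale} if $m=4$ and by hypothesis if $m=8$. So we can form the manifold $P$. Substituting Corollary~\ref{co:pont} in \eqref{eq:sign}, we get
\begin{align*}
7(c^2+3)-c^2&=45,&&\text{that is }c^2=4,&&\text{if }m=4,\\
381(c^2+3)-19c^2&=14175,&&\text{that is }c^2=36,&&\text{if }m=8.
\end{align*}
Since $L_1=\Id$, the map $\gamma_1$ takes values in $\SO(m)$. By Proposition~\ref{pr:bundles}, the family $x\mapsto L_x$ is homotopic to $x\mapsto(y\mapsto x^ryx^s)$ for some $(r,s)$. Evaluating at $y=1$ and comparing degrees, we find $r+s=1$.

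On the other hand, $\gamma_1$ is the clutching map of the normal bundle of $\ell_1$, whose Pontryagin number is $\pm c$. Proposition~\ref{pr:bundles} then gives $r-s=\pm1$. Thus $(r,s)$ is $(1,0)$ or $(0,1)$, and both Theorems follow.
\end{proof}

In terms of bundles, Theorem A says the following.

\begin{co}
For every smooth loop on $S^3$, the smooth $S^3$-bundle over $S^4$ whose clutching map is $x\mapsto L_x$ is equivalent to the quaternionic Hopf fibration, up to the orientation of the base.\qed
\end{co}

\begin{proof}[\bfseries Proof of Theorem B]
Left translations parallelize $M$, so $M$ is orientable. Its fundamental group is abelian, as for every H-space. By geometrization (see \cite{AFW}), $M$ is diffeomorphic to $T^3$, to $S^1\times S^2$, or to a quotient $S^3/\ZZ_n$ by a free linear action, with $n\geq1$.

The rational cohomology of $S^1\times S^2$ is not an exterior algebra on generators of odd degree, so Hopf's theorem excludes this case. If $M=T^3$, then $\mu$ induces addition on the fundamental group. It is then homotopic to the group law, since $T^3$ is aspherical.

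Let $M=S^3/\ZZ_n$. The loop lifts to a smooth loop $\tilde\mu$ on $S^3$. The map $x\mapsto\mu(x,x)$ has degree $2$, because its lift does, and it induces multiplication by $2$ on $\pi_1(M)$. If $z$ generates $H^1(M;\ZZ_n)$ and $\delta$ is the Bockstein homomorphism, then $z\cup\delta z$ generates $H^3(M;\ZZ_n)$. So $2\equiv4$ modulo $n$, and $n\leq2$.

Inversion is an isomorphism between a group and its opposite. Hence Theorem A settles the case $n=1$, and for $n=2$ it is enough to show that $\mu$ is homotopic to $xy$ or to $yx$.

We may assume that $M=\SO(3)$, with the same neutral element. The identity component of its isometry group is formed by the maps $y\mapsto\varphi y\psi$, with $(\varphi,\psi)\in\SO(3)\times\SO(3)$. By Theorem~\ref{te:smale}, the family $x\mapsto L_x$ is therefore homotopic, as a based map, to
\[
x\longmapsto\bigl(y\mapsto\varphi(x)\,y\,\psi(x)\bigr),\qquad\varphi,\psi:\SO(3)\to\SO(3).
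\]
Lifting this homotopy to $S^3$ shows that the left translations of $\tilde\mu$ have class $(r,s)=(\deg\varphi,\deg\psi)$. By Theorem A one of these degrees is zero.

Suppose that $\deg\psi=0$. A self-map of $\RR P^3$ that is nontrivial on $\pi_1$ has odd degree. So $\psi$ lifts to a map $\SO(3)\to S^3$ of degree zero, and is null-homotopic. Evaluation at $y=1$ then shows that $\varphi$ is homotopic to the identity. Hence $\mu$ is homotopic to $xy$. If $\deg\varphi=0$, the same argument gives $yx$.
\end{proof}

\section{Examples}

\begin{ex}\label{ex:milnor}
For $r\in\ZZ$ consider on $S^3$ the multiplication
\[
\mu_r(x,y)=x^ryx^{1-r}=x\,[x^{r-1},y]\,y,
\]
where $[g,h]=ghg^{-1}h^{-1}$. It has neutral element $1$, and all its left translations are isometries. The commutator map generates $\pi_6(S^3)=\ZZ_{12}$, so the $\mu_r$, with $r$ taken modulo $12$, represent the twelve classes (cf.\ \cite{Jam}). By Theorem A, $\mu_r$ is homotopic to a smooth loop if and only if $r\equiv0$ or $1$ modulo $12$.

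The existence of the smooth manifold $P$ would not be enough for this conclusion. It only says that the corresponding Milnor sphere is standard, that is $r(r-1)\equiv0$ modulo $56$ (see \cite{EeK}), and this holds for instance for $r=8$.
\end{ex}

\begin{ex}
The condition that all translations are diffeomorphisms is open in the $C^1$ topology. Hence every smooth map that is $C^1$-close to the product of unit quaternions or octonions, and has neutral element $1$, is a smooth loop of linear type. In particular, smooth loops on $S^3$ depend on arbitrary functions of six variables, and ``homotopic'' cannot be replaced by ``isomorphic'' in Theorems A and B.
\end{ex}

\begin{ex}
A 4-dimensional real division algebra with unit defines the smooth loop $\mu(x,y)=xy/|xy|$ on $S^3$, for any Euclidean norm with $|1|=1$. Here the translations come from linear maps, and Theorem A reduces to the rigidity known from \cite{Buc} and \cite{GWY}.
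\end{ex}

\begin{re}\label{re:open}
Two cases remain open. For a smooth loop on $S^7$ that is not of linear type, our construction only gives a topological manifold $P$ and topological $\RR^8$-bundles $\xi_1,\xi_2,\xi_3$. For such bundles the identity $p_{m/2}=e^2$ can fail (see \cite{Wei} and \cite{GRW}). For a loop on $S^3$ that is only continuous, the bundle $E$ is not defined.
\end{re}

\end{document}
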